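\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbf{CP}}

\begin{document}

\title{Degree-growth of monomial maps without the degree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasselblatt and Propp proved that a monomial map has algebraic entropy
$\log\rho$, where $\rho$ is the spectral radius of its matrix $(a_{ij})$.
We prove this (Theorem~\ref{main}) without computing any degree. The
definition of degree shows directly that it lies between $\max|a_{ij}|$
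and $\sum|a_{ij}|$, and this suffices. We also shorten the proof of their
companion result, that the degrees of the iterates can fail to obey any
linear recurrence. The new argument avoids both the Skolem--Mahler--Lech
theorem and the density of irrational rotations, and it allows any number
of dominant eigenvalues (Proposition~\ref{norec}).
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Algebraic entropy}
When a rational map of projective space is composed with itself, common
factors may appear among the coordinates, and cancelling them lowers the
degree. The algebraic entropy of Bellon and Viallet \cite{BV} is the
exponential rate at which the degrees grow in spite of this cancellation.
Hasselblatt and Propp \cite{HP} determined it for the following class of
maps. The purpose of this note is to simplify their proof.

\subsection{Monomial maps}
\begin{definition}
The \emph{monomial map} of a nonsingular $n$-by-$n$ integer matrix
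$A=(a_{ij})$ is
\[
f_A\colon(x_1,\dots,x_n)\mapsto(y_1,\dots,y_n),\qquad
y_i=x_1^{a_{i1}}\cdots x_n^{a_{in}},
\]
regarded as a rational map of $\CP^n$.
\end{definition}
Substituting one such map into another gives $f_A\circ f_B=f_{AB}$, so
$f_A^N=f_{A^N}$. We write $\rho$ for the spectral radius of $A$, and call
an eigenvalue \emph{dominant} if its modulus is $\rho$. Since
$|\det A|\ge1$, we have $\rho\ge1$.

\subsection{Degrees and eigenvalues}
The main theorem of \cite{HP} says that $f_A$ has algebraic entropy
$\log\rho$. The earlier proofs, reviewed in Section~\ref{lit}, start by
finding exactly what survives cancellation. The proof in Section~\ref{alg}
omits that step. For an upper bound on the degree we cancel nothing. For a
lower bound we use a quantity that cancellation cannot change: the degree
of a numerator minus the degree of its denominator, counted in one variable
at a time.

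Section~\ref{counter}, which is not needed for the main theorem, treats the
counterexamples of \cite{HP} to the conjecture of Bellon and Viallet that
degree sequences obey linear recurrences.

\section{Definitions}

\subsection{Degree}
We identify $\C^n$ with the chart $x_0=1$ of $\CP^n$.
\begin{definition}
Write a rational map $f$ of $\CP^n$ as $(P_0:\dots:P_n)$, where the $P_i$
are homogeneous polynomials in $x_0,\dots,x_n$ of equal degree whose
greatest common divisor is $1$. That degree is the \emph{degree} of $f$.
\end{definition}

\begin{remark}\label{least}
Equivalently, $\deg f$ is the least $d$ for which one can write
\[
f=(p_1/p_0,\dots,p_n/p_0)
\]
with polynomials $p_0,\dots,p_n\in\C[x_1,\dots,x_n]$ of degree at most $d$.
Indeed, setting $x_0=1$ in the $P_i$ gives such an expression with
$d=\deg f$. Conversely, homogenizing all the $p_i$ to degree $d$ and
dividing by their greatest common divisor shows that $\deg f\le d$.
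\end{remark}

\subsection{Algebraic entropy}
\begin{definition}
The \emph{algebraic entropy} of $f$ is
$\lim_{N\to\infty}\frac1N\log\deg(f^N)$.
\end{definition}
We do not assume that this limit exists. For monomial maps its existence
comes out of the proof.

\section{Existing literature}\label{lit}

\subsection{The entropy formula}
The original proof \cite[Theorem~6.2]{HP} rests on the exact formula
\begin{equation}\label{formula}
\deg f_A=\sum_j\max(0,-a_{1j},\dots,-a_{nj})
+\max\Bigl(0,\sum_ja_{1j},\dots,\sum_ja_{nj}\Bigr).
\end{equation}
From it the authors bound the entries of $A^N$ from below and its row sums
from above. They combine the two to bound the entries from above, and then
test on an eigenvector to reach a contradiction. Existence of the limit
comes separately, from submultiplicativity. Call and Silverman
\cite[Section~6]{CS}, again starting from \eqref{formula}, state the key
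estimate as $\max|a_{ij}|\le n\deg f_A$. Lin \cite[Theorem~6.2]{L1} found
the exact order of growth of the degrees.

Lin also gave a second proof \cite[Theorem~7.1]{L1}. It moves the map to
$(\CP^1)^n$, computes that the action on divisor classes has entries
$|a_{ij}|$, and returns to $\CP^n$ by the birational invariance of
dynamical degrees. All the higher dynamical degrees of $f_A$ were found by
Favre and Wulcan \cite{FW} and by Lin \cite{L2}.

The plan of comparing degrees with matrix entries, and the use of an
eigenvector, are taken here from \cite{HP}. Counting degrees one variable
at a time is an elementary counterpart of Lin's passage to $(\CP^1)^n$.
Our contribution is to obtain the comparison straight from the definition
of degree, with the best constants. This removes formula \eqref{formula},
the row-sum argument and submultiplicativity from the first proof, and it
needs neither the divisor classes nor the birational invariance of the
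second.

\subsection{Linear recurrences}
By \cite[Propositions~7.3 and~7.6]{HP}, the degree sequence obeys no linear
recurrence if the dominant eigenvalues are a conjugate pair whose argument
is an irrational multiple of $\pi$. That proof and the shorter one of
Bedford and Kim \cite[Proposition~3.1]{BK} both use the
Skolem--Mahler--Lech theorem, an asymptotic expansion in the eigenvalues,
and the density of orbits of an irrational rotation. For a simple dominant
pair of this kind, Nguyen \cite{Ng} has used Fourier series to prove the
stronger statement that the generating function of the degrees has a
natural boundary.

\section{Examples}

In each example the degree lies between the largest of the numbers
$|a_{ij}|$ and their sum.

\begin{example}
The $N$th iterate of $(x,y)\mapsto(y,xy)$ is
$(x^{F_{N-1}}y^{F_N},\,x^{F_N}y^{F_{N+1}})$, where $F_0=0$, $F_1=1$,
\dots\ are the Fibonacci numbers. The largest exponent is $F_{N+1}$, the
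degree is $F_{N+2}$, and the sum of the exponents is $F_{N+3}$.
\end{example}

\begin{example}
Both extremes occur in every dimension. For $A=I$ the degree is $1$. For
$A=-I$ the map is $(1/x_1,\dots,1/x_n)$, the least common denominator is
$x_1\cdots x_n$, and the degree is $n$.
\end{example}

\section{Algebraic entropy}\label{alg}

\begin{theorem}[Hasselblatt and Propp]\label{main}
For every nonsingular $n$-by-$n$ integer matrix $A$, the map $f_A$ has
algebraic entropy $\log\rho$.
\end{theorem}

\begin{proof}
We first use Remark~\ref{least} to show that
\begin{equation}\label{key}
\max_{i,j}|a_{ij}|\ \le\ \deg f_A\ \le\ \sum_{i,j}|a_{ij}|.
\end{equation}
If $y_i=p_i/p_0$ with $p_i$ and $p_0$ of degree at most $d$, then
$a_{ij}=\deg_{x_j}p_i-\deg_{x_j}p_0$ is a difference of two numbers in
$[0,d]$. This gives the left inequality. For the right one, separate the
positive and negative exponents to write $y_i=u_i/v_i$, and put these
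fractions over the common denominator $v_1\cdots v_n$. This denominator
and all the new numerators divide the monomial $u_1v_1\cdots u_nv_n$, whose
degree is $\sum|a_{ij}|$.

Now take an eigenvector $w$ for a dominant eigenvalue, scaled so that a
coordinate of largest modulus is $w_k=1$. Applying \eqref{key} to $A^N$
gives
\[
\frac{\rho^N}{n}=\frac1n\Bigl|\sum_j(A^N)_{kj}\,w_j\Bigr|
\ \le\ \deg(f_A^N)\ \le\ \sum_{i,j}\bigl|(A^N)_{ij}\bigr|
=O(N^{n-1}\rho^N).
\]
The last estimate holds because, by the Jordan form, each entry of $A^N$ is
a fixed linear combination of terms $\binom Nm\lambda^{N-m}$ with $m<n$ and
$|\lambda|\le\rho$. Taking $N$th roots, we get $\deg(f_A^N)^{1/N}\to\rho$.
\end{proof}

The consequences drawn in \cite{HP} follow just as they do there.
Topological entropy below means the Bowen--Dinaburg entropy on the set
where all iterates are defined.

\begin{corollary}
The algebraic entropy of $f_A$ is the logarithm of an algebraic integer.
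It is at most the topological entropy, and strictly less if $A$ has at
least two eigenvalues of modulus greater than $1$, counted with
multiplicity.
\end{corollary}

\begin{proof}
For a dominant eigenvalue $\lambda$, the number
$\rho=(\lambda\bar\lambda)^{1/2}$ is an algebraic integer. On the compact
invariant torus $|x_1|=\dots=|x_n|=1$, the map $f_A$ is the toral
endomorphism defined by $A$. By the classical formula \cite{Bo}, this
endomorphism has topological entropy $\sum_{|\lambda|>1}\log|\lambda|$,
summed over the eigenvalues with multiplicity. So the topological entropy
of $f_A$ is at least this sum. The sum is at least $\log\rho$, and exceeds
it if there are two or more terms.
\end{proof}

\section{Counterexamples}\label{counter}

\subsection{Linear recurrences}
Put $d_N=\deg(f_A^N)$. The following statement contains
\cite[Proposition~7.6]{HP}.

\begin{proposition}\label{norec}
If $(d_N)$ obeys a linear recurrence with constant coefficients for all
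large $N$, then $\lambda^q=\rho^q$ for some eigenvalue $\lambda$ of $A$
and some integer $q\ge1$.
\end{proposition}

As in \cite{HP} and \cite{BK}, we start from the fact that $d_N$ is always
one of finitely many linear functions of $A^N$. Those papers study the set
of $N$ for which one particular function gives $d_N$. We instead multiply
all the alternatives together in an integral domain.

\begin{proof}
Add a row and a column to the array $(a_{ij})$ by setting $a_{0j}=0$ and
$a_{i0}=-\sum_{j\ge1}a_{ij}$. The homogeneous coordinates of $f_A$ are then
the Laurent monomials $\prod_{j=0}^nx_j^{a_{ij}}$, $0\le i\le n$, each of
total degree $0$. Dividing them by $\prod_jx_j^{\min_ia_{ij}}$ leaves
ordinary monomials with no common factor. Hence
$\deg f_A=-\sum_{j=0}^n\min_{0\le i\le n}a_{ij}$, which is
\eqref{formula}. Each choice of rows in which to take the minima gives a
linear form in $A$. Let $\mathcal L$ be the finite set of these forms; it
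depends only on $n$. Applying the formula to $A^N$, we get
\begin{equation}\label{product}
\prod_{L\in\mathcal L}\bigl(d_N-L(A^N)\bigr)=0\qquad\text{for all }N.
\end{equation}

We use two standard facts (see \cite[Section~4.1]{St}). A sequence that
eventually obeys a linear recurrence is eventually a linear combination of
sequences $N^m\mu^N$ with $m\ge0$ and $\mu\in\C^*$. Moreover, these
sequences are linearly independent on every range $N\ge N_0$.

Each factor in \eqref{product} is eventually such a combination, by the
hypothesis and the Jordan form. The numbers $\mu$ that occur generate a
finitely generated subgroup $G$ of $\C^*$. If $q$ is the order of its
torsion subgroup, then $\{g^q:g\in G\}$ is free abelian, say with basis
$g_1,\dots,g_s$. So for large $N$,
\[
d_{qN}-L(A^{qN})=\Phi_L(N,g_1^N,\dots,g_s^N),\qquad
\Phi_L\in\C[T,X_1^{\pm1},\dots,X_s^{\pm1}].
\]
Distinct monomials of this ring give distinct sequences $N^m\mu^N$, so
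\eqref{product} and linear independence force $\prod_L\Phi_L=0$. The ring
is an integral domain, so some $\Phi_L$ is zero. For this $L$ we have
$d_{qN}=L(A^{qN})$ for all large $N$.

It follows that $U(z)=\sum_Nd_{qN}z^N$ differs by a polynomial from
$L\bigl((I-zA^q)^{-1}\bigr)$. Thus $U$ is rational, and each of its poles
is $\lambda^{-q}$ for an eigenvalue $\lambda$ of $A$. By
Theorem~\ref{main} the series has radius of convergence $\rho^{-q}$, so $U$
has a pole $z_0$ of that modulus. Its coefficients are positive, so
$U(t\rho^{-q})\ge|U(tz_0)|\to\infty$ as $t$ increases to $1$. Hence
$\rho^{-q}$ is itself a pole.
\end{proof}

\begin{remark}
Both tools are classical. Passing to a Laurent polynomial ring is a
standard device in the study of products of recurrent sequences (see, for
instance, \cite{FZ}). The last paragraph is Pringsheim's theorem for
rational functions. Bedford and Kim also finish by using the positivity of
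the degrees.
\end{remark}

\subsection{Explicit maps}
\begin{example}
The birational map $(x,y,z)\mapsto(y/x,z/x,x)$ is the counterexample of
\cite[Proposition~7.3]{HP}. Its matrix has characteristic polynomial
$t^3+t^2+t-1$. This is strictly increasing on the real line, with one real
root $\alpha\in(0,1)$. The other roots $\beta,\bar\beta$ have modulus
$\alpha^{-1/2}$ and so are dominant. We check as in \cite{HP} that
$\beta^q$ is never real for $q\ge1$. If it were, the characteristic
polynomial of $A^q$ would be a monic integer cubic with a repeated root.
All its roots would then be rational, hence integers, contradicting
$0<\alpha^q<1$. By Proposition~\ref{norec}, the degrees obey no linear
recurrence with constant coefficients.
\end{example}

\begin{example}
The map $(x,y,z,w)\mapsto(xy^8,\,y/x^8,\,z^4w^7,\,w^4/z^7)$ has four
dominant eigenvalues, $1\pm8i$ and $4\pm7i$, so it lies outside the
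nonrecurrence results quoted in Section~\ref{lit}. The quotients
$\lambda/\bar\lambda$ are $(-63\pm16i)/65$ and $(-33\pm56i)/65$, whereas
the only roots of unity in $\Q(i)$ are $\pm1$ and $\pm i$. So no
$\lambda^q$ is real, and again there is no recurrence.
\end{example}

\section{Comments and open questions}

By \eqref{key}, $d_N$ is within a factor $n^2$ of the largest modulus of an
entry of $A^N$. The Jordan form therefore also gives Lin's refinement
\cite[Theorem~6.2]{L1} of Theorem~\ref{main}: for $N\ge1$ the ratio
$d_N/(N^\ell\rho^N)$ lies between two positive constants, where $\ell+1$ is
the size of the largest Jordan block with a dominant eigenvalue.

Proposition~\ref{norec} says that a recurrence requires $\lambda/|\lambda|$
to be a root of unity for some dominant eigenvalue. Bedford and Kim
\cite[Theorem~1.1]{BK} show that a recurrence exists if this holds for
every eigenvalue of modulus at least $1$. We do not settle the cases in
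between.

\begin{question}
Among the matrices that meet the first condition but not the second, which
have degree sequences that obey a linear recurrence?
\end{question}

\end{document}
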